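# Constant Cycle Lagrangians on Symplectic Varieties of Picard Number One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisin conjectured that every projective hyperkähler manifold contains a constant cycle Lagrangian subvariety. The main difficulty is the very general polarized manifold of large degree. We study the same problem for irreducible symplectic varieties. In ten singular deformation types, including Nikulin orbifolds and the 42-dimensional variety of Liu–Liu–Xu, we construct rationally chain connected Lagrangians on locally complete families whose degrees fill an infinite arithmetic progression. For Nikulin orbifolds this gives the whole of Voisin's conjecture on these families.

## 1. Introduction

A subvariety of a projective variety $Y$ is a *constant cycle subvariety* if all its points have the same class in $\mathrm{CH}_0(Y)$ [11]. Voisin [27] conjectured that a projective hyperkähler manifold of dimension $2n$ contains, for each $1\le i\le n$, a subvariety of codimension $i$ swept out by constant cycle subvarieties of dimension $i$. The case $i=n$ asks for a constant cycle Lagrangian.

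### 1.1. Background and motivation

Constant cycle Lagrangians exist on Lagrangian fibrations [15] and on moduli spaces of stable objects on K3 surfaces [25]. Such examples are dense in the polarized moduli spaces of known type [18], but in dimension at least four they have Picard number at least two. The examples of Picard number one in the literature come from explicit models in low degree, such as the variety of lines of a cubic fourfold [26]. On that variety, Huang [10] proves that only finitely many Fano surfaces of hyperplane sections are constant cycle surfaces of a given order.

For $i=1$, one reaches large degrees by deforming rational curves. This was done in [7] for manifolds and in [14] for singular symplectic varieties. For $i>1$ the method meets an obstacle: curves that sweep out a Lagrangian may deform to curves that sweep out a divisor.

**Question 1.1.** Can one construct constant cycle Lagrangians on very general polarized symplectic varieties of a fixed deformation type and of unbounded degree?

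### 1.2. Main results

We answer this question for the following irreducible symplectic varieties.

* Carini's varieties $Y_d$, for $1\le d\le 9$, of dimension $2d+2$ and with $b_2=15+d$ [6]. The fourfold $Y_1$ is an orbifold of Nikulin type.
* The variety $\overline{\mathcal J}$ of Liu–Liu–Xu, of dimension $42$ and with $b_2\ge 24$ [16].

We write $q$ for the Beauville–Bogomolov–Fujiki form.

**Theorem 1.2.** *Let $Y$ be one of these ten varieties, of dimension $2n$. For every $e$ in an infinite arithmetic progression, there is a deformation $X_e$ of $Y$ with a primitive polarization $H_e$ of square $q(H_e)=e$ and with the following property. Every polarized variety deformation equivalent to $(X_e,H_e)$ contains a rationally chain connected closed subset of pure dimension $n$. In particular, it contains a constant cycle Lagrangian subvariety.*

Each of these families has dimension $b_2-3$, and its very general member has Picard number one. In dimension four we obtain all values of $i$.

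**Theorem 1.3.** *For $Y=Y_1$, the progression can be chosen so that all these polarized varieties also contain a uniruled divisor. Thus Voisin's conjecture holds on a locally complete family of Nikulin orbifolds in each degree of an infinite arithmetic progression.*

Theorem 1.2 comes from a general criterion. Let $Y$ be a projective primitive symplectic variety of dimension $2n\ge4$ with terminal singularities, and let
$$\pi\colon Y\to B=\mathbb P(a_1,\dots,a_n,r),\qquad a_1=a_2=1,\quad a_i<r,$$
be a Lagrangian fibration. Put $o=(0:\dots:0:1)$, and consider three conditions.

* **(A)** Over a neighbourhood $U/\mu_r$ of $o$, with $U\subset\mathbb C^n$ a ball, $Y$ is isomorphic to $\mathcal A/\mu_r$. Here $\mathcal A\to U$ is a $\mu_r$-equivariant smooth family of abelian varieties with invariant zero section.
* **(B)** This zero section extends to a rational section $s$ of $\pi$.
* **(C)** There is an irreducible hypersurface $\Delta\subset B$ along which $\pi$ is *nodal*. This means that, near a general point of $\Delta$, the divisor $D=\pi^*\Delta$ is reduced with normal crossings. Moreover, it is obtained from a $\mathbb P^1$-bundle over a connected manifold by identifying two disjoint sections, and $\pi$ contracts the fibres of this bundle.

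**Theorem 1.4.** *Under* (A)–(C), *the conclusion of Theorem 1.2 holds for $Y$. One can choose $X_e$ of Picard number one, containing an irreducible Lagrangian swept out by rational curves through one singular point.*

The base $B$ is a cone with vertex $o$. The section lifts the lines of this cone to rational curves through a singular point $p\in Y$. We attach to such a curve a chain of $k$ rational curves in a nodal fibre, and show that the resulting tree deforms wherever its class remains of Hodge type. The square of this class grows linearly with $k$. On a weighted blow-up of $p$, the tree has intersection number one with the exceptional divisor. Its deformations therefore still pass through the singular point, which removes the obstacle above.

### 1.3. Further remarks

Deforming a section together with singular fibres is a classical source of rational curves on K3 surfaces [19, 5, 4]. Our dimension count goes back to Ran [22], as used in [7, 14]. The curves through $p$ can also be regarded as orbifold curves in the sense of Chen–Ruan [8]. The point of this paper is that these techniques together keep the swept locus Lagrangian.

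The singular point is essential. We do not prove Voisin's conjecture for smooth hyperkähler manifolds. Nor do we treat all degrees, or the range $1<i<n$.

**Structure of this paper.** Section 2 contains general facts on constant cycle Lagrangians. Section 3 treats deformations of trees of rational curves. Section 4 proves Theorem 1.4, and Section 5 proves Theorems 1.2 and 1.3.

**Convention.** We work over $\mathbb C$. All deformations of symplectic varieties are locally trivial. We use $q$ to regard curve classes as elements of $H^2(Y,\mathbb Q)$.

## 2. Constant cycle Lagrangians

A *primitive symplectic variety* is a compact Kähler variety $Y$ with symplectic singularities such that $H^1(Y,\mathcal O_Y)=0$ and the symplectic form $\sigma$ spans the reflexive $2$-forms. Let $\dim Y=2n$. We use the following facts.

* **(F1)** [2] The group $H^2(Y,\mathbb Q)$ carries a pure Hodge structure and a nondegenerate form $q$ satisfying the Fujiki relation. There is a universal deformation $\mathcal Y\to\mathrm{Def}$ over a smooth base, its second cohomology forms a local system, and its period map is a local isomorphism. Hence a nonzero rational $(1,1)$-class $\beta$ remains of type $(1,1)$ along a smooth hypersurface $\mathrm{Hdg}_\beta\subset \mathrm{Def}$. If $q(\beta)>0$, the fibres over $\mathrm{Hdg}_\beta$ are projective.
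* **(F2)** [2, Thm. 6.16] Birational projective primitive symplectic varieties with $\mathbb Q$-factorial terminal singularities are deformation equivalent.
* **(F3)** [12, 21] The singular locus is a finite union of symplectic leaves, whose symplectic forms are induced by $\sigma$. If $Y$ is terminal, it has codimension at least four.
* **(F4)** [24] A Lagrangian fibration of a projective $Y$ is equidimensional.

**Lemma 2.1.** *Let $Y$ be projective and let $\Lambda\subset Y$ be closed and rationally chain connected. Every irreducible component $\Lambda'$ is a constant cycle subvariety of dimension at most $n$. If $\dim\Lambda'=n$, then $\Lambda'$ meets $Y_{\rm reg}$ and is Lagrangian.*

*Proof.* The constant cycle property is clear. Fix $p\in\Lambda$ and spread out a chain joining a very general point of $\Lambda'$ to $p$. This gives a smooth projective variety $T$ and morphisms $g_0,\dots,g_m\colon T\to Y$ with $g_0(T)=\Lambda'$ and $g_m$ constant. Any two consecutive ones are restrictions, to two sections, of a rational map $T\times\mathbb P^1\dashrightarrow Y$.

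Holomorphic $2$-forms on a smooth model of $T\times\mathbb P^1$ come from $T$. Hence $g_0^*\sigma=\dots=g_m^*\sigma=0$. So a dense open subset of $\Lambda'$ is isotropic in $Y_{\rm reg}$ or in one of the smaller leaves of (F3). ∎

Consider the following properties of a projective $Y$.

* **(L)** It contains a rationally chain connected closed subset of pure dimension $n$.
* **(U)** It contains a divisor covered by rational curves.

**Lemma 2.2.** *If* (L) *or* (U) *holds for the very general small deformation of a polarized variety $(X,H)$, then it holds for every polarized variety deformation equivalent to $(X,H)$.*

*Proof.* Limits of connected chains of rational curves are connected unions of rational curves. So the cycles whose support is as in (L), or as in (U), form a countable union of closed subsets of the Chow varieties of a projective space [13, IV.1 and IV.3]. In a polarized family, the property therefore holds on a countable union of closed analytic subsets of the base.

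The local deformation space of a polarized variety is smooth and connected. By Baire's theorem, if the property holds at the very general point of a nonempty open subset of this space, it holds everywhere on it. The condition that all small polarized deformations have the property is thus open and closed in any polarized family. ∎

## 3. Toolbox: trees of rational curves

### 3.1. Attaching rulings

Let $W$ be a complex manifold of dimension $2n$. A *tree* in $W$ is an unramified map $f\colon C\to W$ from a connected nodal curve of arithmetic genus zero. Its normal sheaf $N_f$ is locally free of rank $2n-1$. The first-order deformations of $(C,f)$ form $H^0(N_f)$, and the obstructions lie in $H^1(N_f)$. Riemann–Roch gives
$$\chi(N_f)=2n-3-\deg f^*K_W. \tag{3.1}$$

Suppose that $C=C'\cup C''$, with the two parts meeting in one node. Then $N_f|_{C''}$ is obtained from the normal sheaf of $f|_{C''}$ by allowing a simple pole at the node, in the direction of $C'$. A section of $N_f$ has such a pole on $C''$ if and only if it has one on $C'$, since both conditions say that it smooths the node [9, §2].

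Call $g\colon\mathbb P^1\to W$ a *ruling* if $\deg g^*K_W=0$ and $g$ is a fibre of an immersion $V\times\mathbb P^1\to W$, with $V\subset\mathbb C^{2n-2}$ open. We call this immersed hypersurface the *sheet* of $g$. The directions tangent to the sheet give an exact sequence
$$0\to\mathcal O^{2n-2}\to N_g\to\mathcal O(-2)\to0. \tag{3.2}$$

**Lemma 3.1.** *Let $f'\colon C'\to W$ be a tree. Attach a ruling $C''$ at a smooth point of $C'$ where $C'$ is transverse to the sheet of $C''$. The resulting tree $f$ satisfies $h^0(N_f)\le h^0(N_{f'})$.*

*Proof.* The direction of $C'$ does not lie in the trivial subbundle of (3.2). So there is an exact sequence of vector bundles
$$0\to\mathcal O^{2n-2}\to N_f|_{C''}\to\mathcal O(-1)\to0.$$
Every section of $N_f|_{C''}$ comes from $\mathcal O^{2n-2}$. It therefore has no pole, and it is zero if it vanishes at the node. The first fact shows that restriction to $C'$ maps $H^0(N_f)$ to $H^0(N_{f'})$. The second shows that this map is injective. ∎

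By transversality, every small deformation of $f'$ in $W$ extends to one of $f$: we attach a nearby fibre of the same sheet.

### 3.2. Deformations along the Hodge locus

Let $\mathcal W\to\mathrm{Def}$ be a smooth family of $2n$-dimensional manifolds, not necessarily compact, with a holomorphic map $\mathcal W\to\mathcal Y$ over $\mathrm{Def}$. Let $W$ be its central fibre.

**Proposition 3.2.** *Let $f$ be a tree in $W$ whose class $\beta$ in $Y$ is nonzero, and put $m=\chi(N_f)+1$. Assume that:*

1. *$h^0(N_f)\le m$;*
2. *$f$ moves in $W$ in a family over an $m$-dimensional ball, whose evaluation map is an immersion at some smooth point of $C$.*

*Then for every $t\in\mathrm{Hdg}_\beta$ near $0$, the tree deforms to $W_t$ in an $m$-dimensional family whose evaluation map is an immersion at some point.*

*Proof.* Let $\mathcal M$ be the Kuranishi space of $f$ as a tree in the total space $\mathcal W$. Each deformed tree lies in a fibre, so $\mathcal M$ maps to $\mathrm{Def}$. The normal sheaf in $\mathcal W$ is an extension of a trivial bundle by $N_f$. Hence a reduced irreducible component $\mathcal M'$ through $[f]$ satisfies
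$$\dim\mathcal M'\ge\chi(N_f)+\dim\mathrm{Def}=m+\dim\mathrm{Hdg}_\beta.$$

The class of a curve is of Hodge type, so $\mathcal M'$ maps to $\mathrm{Hdg}_\beta$. The kernel of the tangent map at $[f]$ lies in $H^0(N_f)$, and has dimension at most $m$. It follows that $\mathcal M'$ is smooth at $[f]$, and that $\mathcal M'\to\mathrm{Hdg}_\beta$ is a submersion of relative dimension $m$.

The central fibre of $\mathcal M$ has embedding dimension at most $m$, so it equals the central fibre of $\mathcal M'$. By (2), its evaluation map is an immersion at some point. This condition is open, and so it persists on nearby fibres. ∎

## 4. Lagrangians through a singular point

In this section we assume (A)–(C) and prove Theorem 1.4.

### 4.1. A weighted blow-up

Since $a_1=a_2=1$, the group $\mu_r$ acts freely in codimension one on $U$. Hence $\sigma$ lifts to an invariant symplectic form on $\mathcal A$. It identifies the relative Lie algebra of $\mathcal A$ with $T^*U$.

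The exponential map then gives coordinates $(x_i,y_i)$ near the origin of the central fibre. Here the $x_i$ are the coordinates on $U$, and $(y_i)$ stands for the covector $\sum y_i\,dx_i$. Their weights under $\mu_r$ are $a_i$ and $-a_i$. Let $p\in Y$ be the image of the origin. It is a singular point.

Blow up $p$ with weights
$$\tfrac1r(a_1,\dots,a_n,\,r-a_1,\dots,r-a_n).$$
As $a_1=1$, the $x_1$-chart is smooth, with coordinates
$$w=x_1^r,\qquad c_i=x_i/x_1^{a_i}\quad(2\le i\le n),\qquad \eta_i=y_i/x_1^{r-a_i}\quad(1\le i\le n).$$
The exceptional divisor is $F=\{w=0\}$. Let $W$ be the union of this chart and $Y_{\rm reg}$. The form $dx\wedge dy$ of top degree is a constant multiple of $w^{n-1}dw\wedge dc\wedge d\eta$, so
$$K_W=(n-1)F. \tag{4.1}$$

Near $p$, the family $\mathcal Y\to\mathrm{Def}$ is a product. We can therefore perform the same construction on all fibres. This gives a smooth family $\mathcal W\to\mathrm{Def}$ with a map to $\mathcal Y$, which contracts a divisor $F_t\subset W_t$ to a singular point $p_t\in Y_t$.

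### 4.2. The horizontal curve

Let $(X_1:\dots:X_n:Z)$ be the coordinates on $B$. The chart $X_1\neq0$ is $\mathbb C^{n-1}\times\mathbb A^1$, with coordinates $c_i=X_i/X_1^{a_i}$ and $z=Z/X_1^r=1/w$.

Functions pulled back from $B$ Poisson commute. A symplectic leaf of dimension $2j$ thus has image of dimension at most $j$. By (F3), $\pi(Y_{\rm sing})$ has codimension at least two in $B$. So does the indeterminacy locus of $s$.

Choose a small ball $V\subset\mathbb C^{n-1}$ around a general point $c$, so that $V\times\mathbb A^1$ avoids both loci. Then $s$ extends to an embedding
$$V\times\mathbb P^1\hookrightarrow W,$$
whose image $S$ is given near $w=0$ by $\eta=0$. Let $C_0\subset S$ be the image of $\{c\}\times\mathbb P^1$. It meets $F$ transversally in one point.

**Lemma 4.1.** *We have $h^0(N_{C_0/W})=n-1$.*

*Proof.* The section is a rational variety, so it is Lagrangian. Over $V\times\mathbb A^1$, the form $\sigma$ therefore identifies $N_{S/W}$ with the cotangent bundle, which has the frame $dz,dc_2,\dots,dc_n$.

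Near $w=0$, the bundle $N_{S/W}$ has the frame $\partial/\partial\eta_i$. Under the same identification, this frame becomes $x_1^{r-a_i}dx_i$. We have
$$x_1^{r-1}dx_1=\tfrac1r\,dw,\qquad x_1^{r-a_i}dx_i=w\,dc_i+\tfrac{a_ic_i}{r}\,dw\quad(i\ge2).$$
So $dw,\,w\,dc_2,\dots,w\,dc_n$ is also a frame there, and
$$N_{S/W}|_{C_0}\simeq\mathcal O(-2)\oplus\mathcal O(-1)^{n-1}.$$
This bundle has no sections, while $N_{C_0/S}\simeq\mathcal O^{n-1}$. ∎

### 4.3. The vertical chain

By (A), the fibres near $o$ are smooth outside a subset of codimension two in $B$. Hence $o\notin\Delta$, and the equation of $\Delta$ is monic in $Z$. For general $c$, the line $\{c\}\times\mathbb A^1$ thus meets $\Delta$ transversally at a general point $b\in\Delta$. Since $\pi\circ s=\mathrm{id}$, the divisor $D$ is smooth at $s(b)$, and $C_0$ is transverse to it there.

Let $\widetilde D$ be the $\mathbb P^1$-bundle in (C), with its two sections $\Sigma_1,\Sigma_2$. Its fibres are rulings in $W$, with sheet $\widetilde D$. Let $C_1$ be the fibre through $s(b)$. Given $C_j$, let $C_{j+1}$ be the fibre through the point of $\Sigma_2$ that is identified with $C_j\cap\Sigma_1$. If a fibre occurs again, we use a new copy of it.

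The curve $C_j$ is transverse to $\Sigma_1$ in $\widetilde D$, and $D$ has normal crossings. So $C_j$ is transverse to the sheet of $C_{j+1}$ at the point of attachment. We obtain trees
$$f_k\colon C_0\cup C_1\cup\dots\cup C_k\to W.$$
Equations (3.1) and (4.1), together with Lemmas 3.1 and 4.1, give
$$\chi(N_{f_k})=n-2,\qquad h^0(N_{f_k})\le n-1. \tag{4.2}$$

Let $\gamma$ and $\varphi$ be the classes of $C_0$ and $C_1$ in $Y$. The class of $f_k$ is $\beta_k=\gamma+k\varphi$.

**Lemma 4.2.** *We have $q(\varphi)=0$ and $q(\gamma,\varphi)>0$.*

*Proof.* Let $\lambda$ be the pullback of an ample class on $B$. Then $q(\lambda)=0$ and $q(\gamma,\lambda)>0$. It suffices to show that $\varphi$ is a positive multiple of $\lambda$. We use a standard argument; compare [7].

By (C) and (F4), the divisor $D$ is irreducible, and its class is a multiple of $\lambda$. The algebraic family of its rulings gives a generically finite surjection $D'\to D$ and a morphism $D'\to R$ with general fibre a ruling. We take $D'$ and $R$ smooth and projective. The pullback of $\sigma$ to $D'$ comes from a form $\sigma_R$ on $R$. Hence for every $\alpha\in H^2(Y,\mathbb C)$,
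$$\int_{D'}\alpha\,(\sigma\bar\sigma)^{n-1}=q(\alpha,\varphi)\int_R(\sigma_R\bar\sigma_R)^{n-1}.$$
By the Fujiki relation, the left side is a fixed nonzero multiple of $q(\alpha,\lambda)$. So $\varphi$ is proportional to $\lambda$. Pairing with an ample class shows that the factor is positive. ∎

### 4.4. Proof of Theorem 1.4

Take $k$ large enough that
$$q(\beta_k)=q(\gamma)+2k\,q(\gamma,\varphi)>0.$$
Varying $c\in V$ moves $f_k$ in an $(n-1)$-dimensional family. Its evaluation map is an immersion at a general point of $C_0$. By (4.2), Proposition 3.2 applies with $m=n-1$.

Let $t\in\mathrm{Hdg}_{\beta_k}$ be very general and close to $0$. Then $Y_t$ is projective, and its rational $(1,1)$-classes are the multiples of $\beta_k$. The deformed trees meet $F_t$, so their images in $Y_t$ pass through $p_t$.

These trees are irreducible. Otherwise some node survives, and the part of the tree beyond it has class $j\varphi$ with $j>0$. This class is isotropic and nonzero, so it is not a multiple of $\beta_k$, a contradiction.

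Choose an irreducible component of the space of maps $(\mathbb P^1,\infty)\to(Y_t,p_t)$ that contains these curves. Let $\Lambda_t$ be the closure of the locus it sweeps out. It is irreducible and rationally chain connected, and Proposition 3.2 gives $\dim\Lambda_t\ge n$. By Lemma 2.1, it is Lagrangian.

Let $h_k$ be the primitive class of $H^2(Y,\mathbb Z)/\mathrm{torsion}$ on the ray of $\beta_k$. It is ample on $Y_t$, because $\beta_k$ is the class of a curve and the Picard number is one. The small deformations of $(Y_t,h_k)$ are parametrized by $\mathrm{Hdg}_{\beta_k}$ near $t$. By Lemma 2.2, property (L) holds for every polarized variety deformation equivalent to $(Y_t,h_k)$.

It remains to find the degrees. Choose $N>0$ such that $N\gamma$ and $N\varphi$ are integral, and let $I$ be the index of their span in its saturation. Write $N\beta_k=m_kh_k$. Since $N\beta_k$ and $N\varphi$ form a basis of that span, $m_k$ divides $I$. It therefore depends only on $k$ modulo $I$. As $k$ runs through the large multiples of $I$, the integers
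$$q(h_k)=(N/m_0)^2\bigl(q(\gamma)+2k\,q(\gamma,\varphi)\bigr)$$
form an increasing arithmetic progression. ∎

## 5. Examples and proofs of the main results

### 5.1. Carini's varieties

We recall the construction of [6]. Let $S\to T$ be a very general K3 double cover of a del Pezzo surface of degree $d$. Let $\iota$ be the covering involution and $H$ the pullback of $-K_T$. Let $M\to|H|$ be the moduli space of semistable sheaves with Mukai vector $(0,H,-d)$. Over the integral curves, it is the compactified Jacobian of degree zero.

The space $M$ has a symplectic involution $\tau$, which acts on line bundles by $L\mapsto\iota^*L^\vee$. The variety $Y_d$ is the $\mathbb Q$-factorial terminalization of $M/\tau$. It is irreducible symplectic of Picard number three, and has a Lagrangian fibration over
$$|H|/\iota=\mathbb P(1^{d+1},2).$$

The fixed locus of $\iota$ on $|H|$ consists of a hyperplane $\Pi$ and one further point. This point is the smooth ramification curve, and it maps to $o$. Over the integral curves outside $\Pi$, the space $M$ is smooth and $\tau$ has only isolated fixed points. There $M/\tau$ is $\mathbb Q$-factorial and terminal, so it agrees with $Y_d$. This proves (A). The equivariant section $C\mapsto\mathcal O_C$ gives (B).

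The system $|H|$ is ample and base point free. For $d=1$, it presents $S$ as a double plane branched along a smooth sextic. For $d\ge3$ it is birational, since $-K_T$ is very ample and the anti-invariant section $y$ separates the two sheets. For $d=2$, write $T=\{u^2=f_4(x)\}$. A general cover has equation $y^2=u+f_2(x)$, so $|H|$ is birational in this case too. Thus $H$ is very ample for $d\geq2$ [23].

In all cases, the general point of the dual hypersurface, of $S$ or of the sextic, is a curve with one node and does not lie in $\Pi$. This curve is irreducible, since members of $|H|$ are $2$-connected [23]. Its compactified Jacobian is a $\mathbb P^1$-bundle over the Jacobian of its normalization, with two disjoint sections identified. The same description holds in equisingular families. This proves (C).

### 5.2. The variety of Liu–Liu–Xu

Fix a general cubic fourfold $\{f_3(x)=0\}$. The cubic fivefolds containing it have equations
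$$f_3(x)+tf_2(x)+t^2f_1(x)+t^3f_0=0.$$
After a change of coordinates, $f_2$ lies in a fixed complement of the span of the partial derivatives of $f_3$. Up to scaling $t$, the parameter space is $B=\mathbb P(1^{15},2^6,3)$. By [16], the family of intermediate Jacobians has a $\mathbb Q$-factorial terminal irreducible symplectic compactification $\overline{\mathcal J}\to B$, which is a Lagrangian fibration. We find a birational model satisfying (A)–(C).

The point $o$ corresponds to the smooth fivefold $f_3+t^3=0$. Let $B^\circ$ consist of $o$ and the smooth points of $B$ whose fivefold is smooth or has one node. It is open, and its complement has codimension at least two. Varying $f_0$ smooths a node transversally. The vanishing cycle is primitive, since all vanishing cycles are conjugate up to sign and they generate the middle homology.

The intermediate Jacobians therefore extend over the nodal locus by Mumford's rank one degenerations, with smooth total space [20]; compare [17, §1]. Near $o$ we take the quotient of the smooth family by $\mu_3$. This gives a projective morphism $Y^\circ\to B^\circ$ satisfying (A)–(C), with numerically trivial canonical class over $B^\circ$. The variety $Y^\circ$ is $\mathbb Q$-factorial. It is terminal by the Reid–Tai criterion, since the weights on the base already contribute an age greater than one.

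Thus $Y^\circ$ and $\overline{\mathcal J}|_{B^\circ}$ are birational minimal models over $B^\circ$, and are isomorphic in codimension one. Let $A\subset\overline{\mathcal J}$ be the closure of the transform of an effective relatively very ample divisor on $Y^\circ$. By (F4), no divisor lies over $B\setminus B^\circ$, so $A$ is big and movable over $B$.

By [3], a sequence of flops over $B$ leads to a model $Y\to B$ on which $A$ is relatively semiample. Its ample model over $B^\circ$ is $Y^\circ$. The morphism $Y|_{B^\circ}\to Y^\circ$ is small and has $\mathbb Q$-factorial target, so it is an isomorphism. Hence $Y$ satisfies (A)–(C). By (F2), it is deformation equivalent to $\overline{\mathcal J}$.

*Proof of Theorem 1.2.* Apply Theorem 1.4 to the varieties $Y_d$ and to this model of $\overline{\mathcal J}$. The last assertion follows from Lemma 2.1. ∎

### 5.3. Proof of Theorem 1.3

Let $d=1$ and $Y=Y_1$, with the notation of §5.1. Then $n=2$, and $\Pi$ is a line in $|H|=\mathbb P^2$. We construct a tree of class $4\beta_k$ in $Y_{\rm reg}$ whose deformations sweep out a divisor. We need two further families of rulings.

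*Horizontal rulings.* For general $x\in S$, the members of $|H|$ through $x$ are integral and smooth at $x$. They define a curve
$$\Gamma_x=\{\mathcal O_C(2x)\otimes\omega_C^{-1}: x\in C\}\simeq\mathbb P^1$$
in $M$. The Abel map is an immersion, so $(x,C)\mapsto\mathcal O_C(2x)\otimes\omega_C^{-1}$ is an immersion along this curve.

The pencil through $x$ contains one $\iota$-invariant member $C$. The fixed locus of $\tau$ on $\operatorname{Jac}(C)$ is a proper subgroup, whereas the curve
$$\Theta'=\{\mathcal O_C(2x)\otimes\omega_C^{-1}:x\in C\}$$
generates $\operatorname{Jac}(C)$. Hence a general $\Gamma_x$ avoids the fixed locus of $\tau$, and defines a ruling in $Y_{\rm reg}$. Let $\rho$ be its class.

*Rulings over $\Pi$.* A general $C\in\Pi$ is a double cover of an elliptic curve. Let $E\subset\operatorname{Jac}(C)$ be the pullback of the Jacobian of that curve. The involution $\tau$ acts as $-1$ on $E$ and trivially on $\operatorname{Jac}(C)/E$. So each translate of $E$ is invariant, with quotient $\mathbb P^1$.

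Along the fixed locus over such curves, $M/\tau$ has transverse $A_1$-singularities, which $Y$ resolves. The strict transforms of these rational curves are rulings. Let $\delta$ be their class, and $G\subset Y$ the divisor that they sweep out.

*The tree.* Start with a general $\Gamma_x$. It meets $G$ transversally in one point, where we attach a ruling of $G$.

If $\Theta$ is the principal polarization of $\operatorname{Jac}(C)$, then $\Theta'\equiv4\Theta$ and $\Theta\cdot E=2$. The translate of $E$ just used thus meets $\Theta'$ transversally in eight points. These give four points on the ruling of $G$, of which we have used one. At another we attach the corresponding curve $\Gamma_{x'}$. The point $x'$ is again general in $S$, and the ruling of $G$ is transverse to the sheet of $\Gamma_{x'}$.

Finally, attach to $\Gamma_x$ a chain of length $j\geq 0$ in a nodal fibre, as in §4.3. The resulting tree $g_j$ has class $2\rho+\delta+j\varphi$. By (3.1), (3.2) and Lemma 3.1,
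$$\chi(N_{g_j})=1,\qquad h^0(N_{g_j})\le2. \tag{5.1}$$

*Its class.* We have $G\cdot\rho=1$, $G\cdot\delta=-2$ and $G\cdot\varphi=0$. Also $G\cdot\gamma=0$: the divisor $G$ has multiplicity two in the pullback of its image in $B$, so the section avoids it over a general point of that image.

Since $Y$ has Picard number three, the plane $G^\perp$ is spanned by $\gamma$ and $\varphi$, and it contains $2\rho+\delta$. The degrees of $\pi^*\mathcal O(2)$ on $\gamma$ and $\rho$ are $1$ and $2$. Hence
$$2\rho+\delta=4\gamma+j_0\varphi\qquad\text{for some }j_0\in\mathbb Q.$$

We claim that $j_0$ is an integer. Let $\theta$ be the determinant line bundle on $M$ associated with a class of rank two and first Chern class $H$. With the appropriate sign, it restricts to $2\Theta$ on smooth fibres and has degree $2$ on the rulings of nodal fibres. Let $\ell$ be a line in the zero section.

The class $\theta+\tau^*\theta$ descends to $M/\tau$. Its pullback to $Y$ has degrees
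$$2\,\theta\cdot\Gamma_x,\qquad 4,\qquad \theta\cdot\ell,\qquad 4$$
on $\rho,\delta,\gamma,\varphi$ respectively. Here we use that $\tau$ preserves the family of curves $\Gamma_x$, and that $\delta$ and $\gamma$ are doubly covered by a translate of $E$ and by $\ell$. Therefore $j_0=\theta\cdot\Gamma_x+1-\theta\cdot\ell\in\mathbb Z$.

For large $k$, put $j=4k-j_0$. Then $g_j$ has class $4\beta_k$. Varying $x$ gives a two-dimensional family whose evaluation map is an immersion at a general point of $\Gamma_x$. By (5.1) and Proposition 3.2, the variety $Y_t$ contains a three-dimensional locus covered by rational curves for every $t\in\mathrm{Hdg}_{\beta_k}$ near $0$. As $Y_t$ is projective and not uniruled, it satisfies (U). Lemma 2.2 extends (U) to the polarized families of §4.4, which already satisfy (L). ∎
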